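\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\cC{{\mathscr C}}
\newcommand\cS{{\mathscr S}}
\newcommand\cF{{\mathcal F}}
\newcommand\cM{{\mathcal M}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\hG{{\widehat G}}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\co{\colon\thinspace}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
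\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Good groups without finiteness conditions]{Finite subgroups of profinite completions:\\ good groups without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boggi and Zalesskii showed that a residually finite good group $G$ and its profinite completion $\hG$ have the same conjugacy classes of finite $p$-subgroups, provided that $G$ has finite cohomology groups and finite virtual cohomological dimension. We determine what happens without either condition, for groups which are good in the sense of Serre. The first can be removed: the classes of $\hG$ then form the Stone--\v Cech compactification of those of $G$, and centralizers and normalizers are still dense. The second cannot be removed. We embed every countable residually finite group, with control on torsion and conjugacy, in a $3$-generator residually finite good group. In particular, there is a finitely generated, torsion free, residually finite good group whose profinite completion contains every finite group.
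\vskip 0.2cm
\noindent AMS Math Classification: 20E18, 20E26, 20J06, 55S10.
\end{abstract}

\maketitle

\section{Introduction}
Let $f\co G\to R$ be a homomorphism from an abstract group to a profinite group. The main example is the embedding $\iota\co G\hookrightarrow\hG$ of a residually finite group in its profinite completion. For a prime $p$ and a group $L$, write $\cS_p(L)/_\sim$ for the set of conjugacy classes of finite $p$-subgroups of $L$. One would like to know when the induced map $f_c\co\cS_p(G)/_\sim\to\cS_p(R)/_\sim$ is injective, when it is surjective, and when the centralizer and the normalizer of a finite $p$-subgroup in $G$ are dense in those in $R$.

Some hypothesis is needed. For instance, Lubotzky \cite{Lub} found a finitely generated, torsion free, residually finite group whose completion contains all countably based profinite groups. The usual hypothesis is due to Serre \cite[I.2.6]{Serre}.

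\begin{definition}\label{good}
A group $G$ is \emph{good} if $H^i(\hG,M)\to H^i(G,M)$ is bijective for all $i\geq0$ and all finite $G$-modules $M$.
\end{definition}

Elements of prime order in good groups were treated by Minasyan and Zalesskii \cite{MZ}. Boggi and Zalesskii \cite[Theorem~A]{BZ} then dealt with all finite $p$-subgroups. They assume that $f$ is injective with dense image, that it induces isomorphisms in large degrees for all discrete $\F_p[[R]]$-modules, and that two finiteness conditions hold:
\begin{itemize}
\item[(F1)] $\vcd_p(G)<\infty$, i.e.\ $G$ virtually has finite cohomological dimension over $\F_p$;
\item[(F2)] $H^i(G,M)$ is finite for all $i$ and all finite $\F_p[G]$-modules $M$.
\end{itemize}
They conclude that $f_c$ is bijective, that conjugacy classes of $p$-torsion elements are closed in $G$, and that centralizers and normalizers of finite $p$-subgroups are dense. Later, in the spirit of theorems of Mislin \cite{Mis} and Symonds \cite{Sym}, Boggi \cite[Theorem~C]{Bog} obtained an equivalence between the categories of finite $p$-subgroups using trivial coefficients only. He assumes that $G$ satisfies Lannes' formula for the $T$-functor, which follows from (F1), and that the ring $H^*(G,\F_p)$ is finitely generated.

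We show that no finiteness condition on the cohomology is needed, whereas a condition on the dimension is indispensable. For the first result we use two definitions.

\begin{definition}\label{bounded}
A group is \emph{$p$-bounded}, with bound $d$, if it acts with finite stabilizers on an $\F_p$-acyclic simplicial complex of dimension at most $d$, and its finite $p$-subgroups have order at most $d$.
\end{definition}

Groups satisfying (F1) are $p$-bounded (Lemma~\ref{serre}). So are all hyperbolic and CAT(0) groups, whether or not they are virtually torsion free.

\begin{definition}\label{almost}
The homomorphism $f$ is an \emph{almost $p$-equivalence} if the kernel and the cokernel of $f^*\co H^*(R,\F_p)\to H^*(G,\F_p)$ are locally finite over the Steenrod algebra, that is, each of their elements generates a finite submodule.
\end{definition}

This holds in particular if $f^*$ is bijective in large degrees. For a finite group $P$, let $\Rep(P,L)$ be the set of conjugacy classes of homomorphisms $P\to L$. The sets $\Rep(P,R)$ and $\cS_p(R)/_\sim$ are topologized by their maps to the corresponding sets for the finite quotients of $R$. We write $\beta S$ for the Stone--\v Cech compactification of a discrete set $S$.

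\begin{maintheorem}\label{A}
Let $f\co G\to R$ be an almost $p$-equivalence from a $p$-bounded group to a profinite group. Then:
\begin{enumerate}
\item The kernel of $f$ and some open subgroup of $R$ have no elements of order $p$.
\item For every finite $p$-group $P$, the map $f$ induces homeomorphisms
\[\beta\Rep(P,G)\cong\Rep(P,R)\qquad\text{and}\qquad\beta(\cS_p(G)/_\sim)\cong\cS_p(R)/_\sim.\]
Thus $f_c$ is injective with dense image, and it is bijective if and only if $\cS_p(G)/_\sim$ is finite. This set is finite if $|R|\leq2^{\aleph_0}$, and also if $H^i(G,\F_p)$ is finite for $i\gg0$.
\item For every finite $p$-subgroup $H\neq1$ of $G$, the maps $C_G(H)\to C_R(f(H))$ and $N_G(H)\to N_R(f(H))$ induce isomorphisms on $\F_p$-cohomology in all degrees.
\item Assume moreover that $f(G)$ is dense and that $f^{-1}(W)\to W$ is an almost $p$-equivalence for all open subgroups $W$ of $R$. Then the maps in \textup{(iii)} have dense image.
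\end{enumerate}
\end{maintheorem}

Theorem~\ref{A} contains \cite[Theorem~A]{BZ}. When $\cS_p(G)/_\sim$ is finite, its cohomological hypothesis is also necessary for (i)--(iii). Both points are explained in Section~\ref{complements}. For good groups we obtain:

\begin{maincorollary}\label{B}
Let $G$ be a residually finite good group with $\vcd_p(G)<\infty$. Then:
\begin{enumerate}
\item $\cS_p(\hG)/_\sim\cong\beta(\cS_p(G)/_\sim)$. If $G$ is finitely generated, $\iota_c$ is a bijection of finite sets.
\item The conjugacy class of any $p$-torsion element is closed in the profinite topology of $G$.
\item $C_\hG(H)=\ol{C_G(H)}$ and $N_\hG(H)=\ol{N_G(H)}$ for all finite $p$-subgroups $H$ of $G$.
\end{enumerate}
\end{maincorollary}

One would like to have these conclusions for all residually finite good groups, or at least for the finitely generated ones. Our second theorem shows that this is impossible.

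\begin{maintheorem}\label{C}
Every countable residually finite group $A$ is a subgroup of a $3$-generator residually finite good group $G$ with the following properties:
\begin{enumerate}
\item $H^i(G,M)$ is finite for all $i$ and all finite $G$-modules $M$.
\item Every finite subgroup of $G$ embeds in a finite direct power of $A$, and elements of $A$ which are conjugate in $G$ are conjugate in $A$.
\item Every countably based profinite group is isomorphic to a closed subgroup of $\hG$.
\item If $A$ is finitely generated, then $\wh A\to\hG$ is injective.
\end{enumerate}
\end{maintheorem}

So, without (F1), each item of Corollary~\ref{B} fails at every prime, even when (F2) holds:

\begin{maincorollary}\label{D}
There are finitely generated residually finite good groups $G_1$ and $G_2$, satisfying \textup{(F2)} for all primes, such that:
\begin{enumerate}
\item $G_1$ is torsion free and $\wh G_1$ contains every finite group.
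\item For every prime $p$, there are two elements of order $p$ in $G_2$ which are conjugate in $\wh G_2$ but generate nonconjugate subgroups of $G_2$.
\item For every prime $p$, there is a subgroup $H$ of order $p$ in $G_2$ with $C_{\wh G_2}(H)\neq\ol{C_{G_2}(H)}$ and $N_{\wh G_2}(H)\neq\ol{N_{G_2}(H)}$.
\end{enumerate}
\end{maincorollary}

\begin{remark}
In \cite{BZ}, goodness is formulated with all discrete $\F_p[[\hG]]$-modules rather than finite ones. That condition implies Definition~\ref{good}, and is equivalent to it for groups of type $FP_\infty$. Theorem~\ref{A} and Corollary~\ref{B} therefore apply under either definition. Theorem~\ref{C} and Corollary~\ref{D} concern Serre's definition. We do not decide whether there are such examples for the stronger notion, in particular of type $FP_\infty$.
\end{remark}

The proof of Theorem~\ref{A} uses Lannes' $T$-functor, as do \cite{Sym} and \cite{Bog}, and an induction modelled on that of Dwyer and Zabrodsky \cite{DZ}. We run the induction on groupoids, which allows us to treat infinitely many conjugacy classes at once. For Theorem~\ref{C}, we kill homology by a variant of the mitosis of Baumslag, Dyer and Heller \cite{BDH}, which can be applied to a normal subgroup and preserves both residual finiteness and torsion freeness. Finite generation is obtained by the wreath product method of B.~H.~Neumann and H.~Neumann \cite{NN}. Embeddings in finitely generated residually finite groups, without goodness, go back to Wilson \cite{Wil}; see also \cite{KS}.

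\section{A Lannes theorem for groupoids}
In this section and the next, $H^*(-)$ denotes cohomology with coefficients in $\F_p$, and $Z$ is the group of order $p$. Clearly, a bound as in Definition~\ref{bounded} passes to subgroups.

\begin{lemma}\label{serre}
If a subgroup $U$ of index $k$ in $G$ is $p$-bounded with bound $d$, then $G$ is $p$-bounded with bound $kd$. If $\vcd_p(G)<\infty$, then $G$ is $p$-bounded.
\end{lemma}

\begin{proof}
If $X$ is the given $U$-complex, then $G$ acts with finite stabilizers on the barycentric subdivision of $X^k$, by Serre's construction \cite[proof of Theorem~VIII.3.1]{Brown}. The bound on finite $p$-subgroups is clear.

For the second claim, we may thus assume that $G$ has cohomological dimension at most $n$ over $\F_p$, where $n\geq2$. Then $G$ has no $p$-torsion. Let $X$ be the $n$-skeleton of a contractible free $G$-CW complex. The $\F_p[G]$-module $H_n(X,\F_p)$ is projective. By the Eilenberg swindle, it becomes free after we attach enough free orbits of $n$-spheres to $X$. By Hurewicz' theorem, a basis lifts to $\pi_n(X)$. Attaching free orbits of $(n+1)$-cells along the lifts gives a simply connected, $\F_p$-acyclic, free $G$-CW complex. Replace its quotient by a homotopy equivalent simplicial complex of the same dimension and take the universal cover.
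\end{proof}

We regard groups as groupoids with one object. The cohomology of a groupoid $\cX$ is that of its classifying space, so it is the product over the components of the cohomology of a vertex group. We call $\cX$ \emph{$p$-bounded} if its vertex groups are $p$-bounded with a common bound. For a finite group $P$, let $\cX^P$ be the groupoid of functors $P\to\cX$. It is $p$-bounded if $\cX$ is. For a group $G$, the set of components of $G^P$ is $\Rep(P,G)$, and the vertex group at $\rho$ is the centralizer $C_G(\rho)$ of $\rho(P)$.

Lannes' functor $T$ is the left adjoint of $H^*(Z)\otimes-$ on unstable modules over the Steenrod algebra. It splits naturally as $TM=M\oplus\ol TM$. The evaluation $Z\times\cX^Z\to\cX$ gives, by adjunction, a natural map
\[\lambda_\cX\co TH^*(\cX)\to H^*(\cX^Z),\]
under which the projection $TH^*(\cX)\to H^*(\cX)$ corresponds to restriction to the trivial homomorphisms. We use the following facts (cf.\ \cite{Lannes} and \cite[Chapter~3 and Section~6.2]{Sch}).
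\begin{itemize}
\item[(T1)] $T$ is exact and commutes with colimits and suspension. It preserves countability, since $TF(n)\cong\bigoplus_{i\leq n}F(i)$ for the free unstable modules $F(n)$.
\item[(T2)] $\ol TM=0$ if and only if $M$ is locally finite.
\item[(T3)] $\lambda_K$ is an isomorphism for every finite group $K$.
\end{itemize}

For a single group, the next statement is essentially due to Lannes; see also Henn \cite{Henn}. We go through the argument because we need it for infinitely many components.

\begin{proposition}\label{lannes}
If $\cX$ is a $p$-bounded groupoid, then $\lambda_\cX$ is an isomorphism.
\end{proposition}

\begin{proof}
We may assume that $\cX$ is a disjoint union of groups $G_i$. Suppose first that these are finite. By the stable elements theorem, $H^*(G_i)$ is determined by a Sylow $p$-subgroup together with the homomorphisms between its subgroups which are induced by conjugation in $G_i$. The Sylow subgroups have bounded order, so the unstable modules $H^*(G_i)$ fall into finitely many isomorphism classes. If $M$ is one of them, then $M$ and, by (T3), $TM$ are finite in each degree. Hence, for every set $I$,
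\[T(M^I)=T(M\otimes\F_p^I)=TM\otimes\F_p^I=(TM)^I.\]
So $T\prod_iH^*(G_i)\to\prod_iTH^*(G_i)$ is bijective, and (T3) gives the claim.

In general, choose $G_i$-complexes $X_i$ as in Definition~\ref{bounded}, of bounded dimension. After subdivision, each simplex is fixed pointwise by its stabilizer. For a family $Y=(Y_i)$ of $G_i$-spaces, put
\[b(Y)=\coprod_iEG_i\times_{G_i}Y_i,\qquad b'(Y)=\coprod_i\coprod_{[\rho]\in\Rep(Z,G_i)}EC_{G_i}(\rho)\times_{C_{G_i}(\rho)}Y_i^{\rho(Z)}.\]
The homomorphisms $Z\times C_{G_i}(\rho)\to G_i$ induce a map $BZ\times b'(Y)\to b(Y)$, natural in $Y$. For pairs we get maps $TH^*(b(Y),b(Y'))\to H^*(b'(Y),b'(Y'))$, and by (T1) these form a morphism of long exact sequences.

Take for $Y$ and $Y'$ the $n$-skeleta and the $(n-1)$-skeleta of the $X_i$. By excision, the relative map is the $n$-fold suspension of $\lambda$ for the disjoint union of the stabilizers of orbit representatives of $n$-simplices. It is bijective by the first case. Finitely many applications of the five lemma show that $TH^*(b(X))\to H^*(b'(X))$ is bijective, where $X=(X_i)$. The complexes $X_i$ are $\F_p$-acyclic, and so are the $X_i^{\rho(Z)}$ by Smith theory. Hence this map is $\lambda_\cX$.
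\end{proof}

\section{The case of $p$-bounded groups}
\subsection{A preliminary lemma}
Let $\cY=(\cY_j)$ be an inverse system of finite groupoids over a directed set. We put $H^*(\cY)=\varinjlim H^*(\cY_j)$ and apply constructions on groupoids to $\cY$ term by term. A map $\cX\to\cY$ is a compatible family of functors $\cX\to\cY_j$. We call it an \emph{$H^*$-isomorphism} if $H^*(\cY)\to H^*(\cX)$ is bijective.

\begin{lemma}\label{power}
Let $\cX$ be a $p$-bounded groupoid and $P$ a finite $p$-group.
\begin{enumerate}
\item If $\cX\to\cY$ is an $H^*$-isomorphism, so is $\cX^P\to\cY^P$.
\item If $H^*(\cX)$ is countable, so is $H^*(\cX^P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $P=Z$, both claims follow from (T1) and Proposition~\ref{lannes}, applied to $\cX$ and to the $\cY_j$. We argue by induction on $|P|$. Let $P'$ be a normal subgroup of index $p$, and identify $P/P'$ with $Z$.

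Define a groupoid $\cM(\cX)$, functorially in $\cX$, as follows. Its objects are the functors $\rho\co P'\to\cX$. An arrow $\rho\to\rho'$ is a class $[x,g]$ of pairs, where $x\in P$ and $g$ is an arrow of $\cX$ such that
\[g\rho(y)g^{-1}=\rho'(xyx^{-1})\qquad\text{for all }y\in P',\]
and where $(x,g)$ is identified with $(xy,g\rho(y))$ for $y\in P'$. Composition is componentwise. The functor $\cM(\cX)\to Z$, $[x,g]\mapsto xP'$, is a fibration of groupoids with fibre $\cX^{P'}$. By Lemma~\ref{serre}, $\cM(\cX)$ is $p$-bounded. There is a natural spectral sequence
\[H^s(Z,H^t(\cX^{P'}))\Rightarrow H^{s+t}(\cM(\cX)),\]
and, by passage to the direct limit, one for $\cY$. By the induction hypothesis, $\cM(\cX)\to\cM(\cY)$ is an $H^*$-isomorphism in case (i), and $H^*(\cM(\cX))$ is countable in case (ii). By the case $P=Z$, the same holds for $\cM(\cX)^Z\to\cM(\cY)^Z$ and for $H^*(\cM(\cX)^Z)$, respectively.

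The groupoid $\cM(\cX)^Z$ is naturally a disjoint union of $p$ parts, according to the composite $Z\to\cM(\cX)\to Z$. Consider the part where this composite is the identity. Its objects are exactly the functors $xP'\mapsto[x,\tilde\rho(x)]$, for $\tilde\rho\co P\to\cX$. It is naturally isomorphic to $\cX^P\times Z$: an arrow $g\co\tilde\rho\to\tilde\rho'$ and a coset $xP'$ correspond to $[x,g\tilde\rho(x)]$. Both claims follow, because $\cX^P$ is a natural retract of $\cX^P\times Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
We view $R$ as the inverse system of its finite quotients. Let $\cC(\Sigma)$ denote the ring of continuous $\F_p$-valued functions on a profinite space $\Sigma$. Shapiro's lemma for the finite quotients gives, in the limit,
\[H^*(R^P)=H^*(R,\cC(\Hom(P,R))),\qquad H^0(R^P)=\cC(\Rep(P,R)).\]

\noindent
(i): Let $\cX\subset G^Z$ be the full subgroupoid of nontrivial homomorphisms. By (T1) and (T2), $\ol Tf^*$ is bijective. By Proposition~\ref{lannes}, this means that $f$ induces a multiplicative bijection
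\begin{equation}\label{reduced}
\ker\bigl(H^*(R^Z)\to H^*(R)\bigr)\xrightarrow{\ \sim\ }H^*(\cX).
\end{equation}
In degree $0$, the source is the ideal of continuous functions on $\Rep(Z,R)$ which vanish at the trivial class. The target has an identity element, so this ideal has one too. It can only be the characteristic function of the set of nontrivial classes, which is therefore continuous. Hence the elements of order $p$ form a closed subset of $R$, and some open normal subgroup $V_0$ avoids them. This characteristic function pulls back to $1$ on $\cX$, so $\ker f$ has no element of order $p$.
\smallskip

\noindent
(ii): For $V\leq V_0$ open and normal in $R$, let $\cY_V\subset(R/V)^Z$ be the full subgroupoid of homomorphisms which are nontrivial modulo $V_0$. Then \eqref{reduced} says that $\cX\to\cY=(\cY_V)$ is an $H^*$-isomorphism. By Lemma~\ref{power}, so is $\cX^P\to\cY^P$. The objects of $\cX^P$ are the homomorphisms $Z\times P\to G$ which are nontrivial on $Z$, and $H^*(\cY^P)=H^*(R,\cC(\Sigma))$, where $\Sigma$ is the corresponding subset of $\Hom(Z\times P,R)$.

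Let $P\neq1$. Identify $Z$ with a central subgroup of $P$, and let $\mu\co Z\times P\to P$ be the multiplication. Composition with $\mu$ identifies the set $\Inj(P,R)$ of injective homomorphisms with the set of elements of $\Sigma$ whose kernel is $\ker\mu$. By (i), the kernel of a homomorphism from a finite $p$-group is unchanged by composition with $f$ or with $R\to R/V_0$. So this subset of $\Sigma$ is open and closed, and its preimage in $\cX^P$ is $\Inj(P,G)$. Multiplying by its characteristic function, we get an isomorphism
\begin{equation}\label{key}
H^*(R,\cC(\Inj(P,R)))\xrightarrow{\ \sim\ }\prod_{[\rho]\in\Inj(P,G)/G}H^*(C_G(\rho)).
\end{equation}

In degree $0$, this says that every function $\Inj(P,G)/G\to\F_p$ comes from a unique continuous function on the profinite space $\Inj(P,R)/R$. By Stone duality, the latter space is $\beta(\Inj(P,G)/G)$. Taking $\Aut(P)$-invariant functions gives the same statement for conjugacy classes of subgroups isomorphic to $P$. Both statements are trivial for $P=1$. Now $\Rep(P,R)$ is the finite disjoint union of the compact spaces $\Inj(P/N,R)/R$, for $N\lhd P$. Similarly, $\cS_p(R)/_\sim$ is a finite disjoint union of compact spaces indexed by isomorphism types, since finite $p$-subgroups of $R$ embed in $R/V_0$. The two homeomorphisms follow.

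For an infinite set $S$ we have $|\beta S|\geq2^{2^{\aleph_0}}$, so $\cS_p(G)/_\sim$ is finite if $|R|\leq2^{\aleph_0}$. Suppose instead that $H^i(G)$ is finite for $i\geq k$. Then $H^*(\cX)=\ol TH^*(G)=\ol TH^{\geq k}(G)$ is countable by (T1) and (T2). By Lemma~\ref{power}, $H^0(\cX^P)$ is countable. So $\cX^P$ has finitely many components, $\Inj(P,G)/G$ is finite for every $P$, and again $\cS_p(G)/_\sim$ is finite.
\smallskip

\noindent
(iii): Let $\rho\co H\to G$ be the inclusion. The points of $S$ are isolated in $\beta S$. Hence the orbit of $f\rho$, which is isomorphic to $R/C_R(f(H))$, is open and closed in $\Inj(H,R)$, and its preimage is the orbit of $\rho$. Multiplying \eqref{key} by its characteristic function and applying Shapiro's lemma proves the claim for centralizers.

Since $\Rep(H,G)\to\Rep(H,R)$ is injective, the map of finite groups
\begin{equation}\label{weyl}
N_G(H)/C_G(H)\to N_R(f(H))/C_R(f(H))
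\end{equation}
is bijective. The Lyndon--Hochschild--Serre spectral sequence now gives the claim for normalizers.
\smallskip

\noindent
(iv): Let $c\in C_R(f(H))$, and let $V\leq V_0$ be open and normal in $R$. Choose $g\in G$ and $v\in V$ with $f(g)=vc$. Put $W=Vf(H)$ and $G'=f^{-1}(W)=f^{-1}(V)H$. For $h\in H$, we have $f(ghg^{-1})=vf(h)v^{-1}$. So $h\mapsto h$ and $h\mapsto ghg^{-1}$ are homomorphisms $H\to G'$ which become conjugate in $W$. By (ii), applied to $G'\to W$, there are $u\in f^{-1}(V)$ and $h_0\in H$ such that
\[uh_0hh_0^{-1}u^{-1}=ghg^{-1}\qquad\text{for all }h\in H.\]
The group $H$ embeds in $R/V$, and reading this identity there shows that $h_0$ is central in $H$. Thus $u^{-1}g\in C_G(H)$ and $f(u^{-1}g)\in Vc$. This proves density for centralizers. Density for normalizers follows from \eqref{weyl}.\qed

\subsection{Proof of Corollary~\ref{B} and complements}\label{complements}
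Suppose that $G$ satisfies (F1), that $f$ is injective with dense image, and that it induces isomorphisms in large degrees for each finite $\F_p[[R]]$-module. By Shapiro's lemma, the hypothesis of Theorem~\ref{A}(iv) holds, so all items of the theorem apply. If $x\in G$ has order a power of $p$ and $y\in G$ lies in the closure of its conjugacy class, then $x$ and $y$ are conjugate in $R$. They are then conjugate in $G$, by item (ii) for $P=\la x\ra$. This recovers \cite[Theorem~A]{BZ}. It also proves Corollary~\ref{B}, since $|\hG|\leq2^{\aleph_0}$ for finitely generated $G$.\qed

\begin{remark}
Let $G$ be $p$-bounded with $\cS_p(G)/_\sim$ finite, and suppose that a homomorphism $f$ satisfies (i)--(iii) of Theorem~\ref{A}. Then the map \eqref{reduced} is a finite product of isomorphisms $H^*(C_R(f\rho))\to H^*(C_G(\rho))$. By (T1) and (T2), $f$ is an almost $p$-equivalence.
\end{remark}

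\begin{remark}
The compactification can be nontrivial. The free product of countably infinitely many groups of order $p$ is virtually free, hence residually finite and good. By Corollary~\ref{B}, its completion has $2^{2^{\aleph_0}}$ conjugacy classes of subgroups of order $p$.

The bound on finite $p$-subgroups is needed in Theorem~\ref{A}. The countable locally finite group $G=\bigoplus_n\mathrm{GL}_2(\F_{p^n})$ acts on a tree with finite stabilizers. Its inclusion in $R=\prod_n\mathrm{GL}_2(\F_{p^n})$ induces an isomorphism on cohomology, since $H^i(\mathrm{GL}_2(\F_{p^n}))=0$ for $0<i<n(p-1)$ by \cite[Theorem~6]{Qui}. But $R$ has exactly $2^{\aleph_0}$ conjugacy classes of finite $p$-subgroups, so (ii) fails.
\end{remark}

\section{A functor which kills homology}
A group $B$ is \emph{$n$-acyclic} if $H_i(B,\Z)=0$ for $1\leq i\leq n$, and \emph{acyclic} if this holds for all $n$. These properties are preserved by extensions, free products and increasing unions. We use two standard facts about goodness.
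\begin{itemize}
\item[(G1)] Let $N\lhd E$. If $N$ and $E/N$ are good, $N$ is finitely generated, and $H^i(N,M)$ is finite for all $i$ and all finite modules $M$, then $E$ is good (\cite[I.2.6, Exercise~2]{Serre}, \cite[Lemma~3.3]{GJZ}). The two finiteness conditions hold if $N$ is of type $FP_\infty$.
\item[(G2)] An amalgam of good groups over a good subgroup is good if it is \emph{efficient}: it is residually finite, and the vertex and edge groups are closed in its profinite topology and inherit their full profinite topologies (\cite[Proposition~3.6]{GJZ}, \cite[Proposition~4.3]{WZ}).
\end{itemize}

\begin{lemma}\label{groupD}
There is a $2$-generator, torsion free, acyclic, residually finite, good group $D$ of type $FP_\infty$ which acts transitively on a set of $5$ elements and on a set of $6$ elements.
\end{lemma}

\begin{proof}
With $[x,y]=xyx^{-1}y^{-1}$, let $D=\la a,b\mid r_1,r_2\ra$, where
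\[r_1=a^{-2}bab\prod_{i=2}^{100}[a^{3i},b^{3i}],\qquad r_2=abab^{-4}\prod_{i=101}^{200}[a^{3i},b^{3i}].\]
This group maps onto $A_5=\la a,b\mid a^3,b^5,(ab)^2\ra$, which provides the two actions.

Call a syllable long if it has length at least $6$. The pairs of consecutive long syllables in the cyclic words $r_1^{\pm1},r_2^{\pm1}$ have the form $a^{3i}b^{3i}$, $b^{3i}a^{-3i}$, $a^{-3i}b^{-3i}$, $b^{-3i}a^{3i+3}$, or are inverse to these, and none occurs twice. So a piece cannot contain such a pair together with a letter on each side of it. A piece therefore meets at most four long syllables and has length at most $4\cdot600+7$. Both relators are longer than $60000$, so the presentation is $C'(1/6)$.

The exponent sum vectors $(-1,2)$ and $(2,-3)$ form a basis of $\Z^2$. In particular, the relators are not proper powers. The presentation complex is thus aspherical (cf.\ \cite{LS}) and acyclic. The group $D$ is hyperbolic, and it is virtually compact special by \cite{Wise} and \cite{Agol}. Hence it is residually finite and good (cf.\ \cite[Proposition~3.8]{MZ}).
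\end{proof}

Fix $D$ and the two actions. For a group $B$ and $k=5,6$, let $W_k(B)=B^k\rtimes D$ be the permutational wreath product, and embed $B^2$ in $B^k$ by $(x,y)\mapsto(x,y,\dots,y)$. Put
\[J(B)=W_5(B)*_{B^2}W_6(B),\]
and identify $B$ with the diagonal of $B^2$. Then $J$ is a functor. It preserves injections by the normal form theorem, since $W_k(N)\cap B^2=N^2$ for $N\leq B$.

\begin{definition}
An inclusion $A\leq B$ is \emph{tame} if every finite subgroup of $B$ embeds in a finite direct power of $A$, and elements of $A$ which are conjugate in $B$ are conjugate in $A$.
\end{definition}

Tameness is preserved by composition, by increasing unions, and by replacing $B$ with a subgroup containing $A$. The inclusion $B\leq B*D$ is tame.

\begin{lemma}\label{functor}
Let $B$ be a group.
\begin{enumerate}
\item $J(B)$ is generated by conjugates of the two copies of $D$.
\item The $n$-th iterate $J^n(B)$ is $n$-acyclic.
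\item The inclusion $B\leq J(B)$ is tame.
\item If $B$ is residually finite, so is $J(B)$, and it induces the full profinite topology on $B$. If moreover $B$ is good and of type $FP_\infty$, so is $J(B)$.
\item Let $\phi\co B\to\Gamma$ have kernel $N$. Then $J(N)B$ is a subgroup of $J(B)$, and $\phi$ extends to a homomorphism $J(N)B\to\Gamma$ with kernel $J(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Modulo the normal closure of the two copies of $D$, the $k$ coordinate embeddings $B\to W_k(B)$ become a single homomorphism $u_k$. The amalgamation gives $u_5(x)=u_6(x)$ and $u_5(x)^4=u_6(x)^5$ for $x\in B$. So the quotient is trivial.
\smallskip

\noindent
(ii): It is enough to show that, if $B$ is $(n-1)$-acyclic, then $J(B)$ is $n$-acyclic. Put $M=H_n(B,\Z)$. By the K\"unneth formula, $B^k$ is $(n-1)$-acyclic and $H_n(B^k,\Z)=M^k$. Since $D$ is acyclic and acts transitively, $W_k(B)$ is $(n-1)$-acyclic and $H_n(W_k(B),\Z)=M$, the map from $M^k$ being the sum. The two embeddings of $B^2$ therefore induce on $H_n$ the map
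\[M^2\to M\oplus M,\qquad(x,y)\mapsto(x+4y,\,x+5y).\]
This is bijective, and we conclude by the Mayer--Vietoris sequence.
\smallskip

\noindent
(iii): A finite subgroup of $J(B)$ is conjugate into some $W_k(B)$, hence into $B^k$, as $D$ is torsion free. Suppose that $x,y\in B$ are conjugate in $J(B)$. By \cite[Theorem~4.6]{MKS}, $(x,x)$ and $(y,y)$ are joined by a sequence of elements of $B^2$ in which consecutive terms are conjugate in some $W_k(B)$. Conjugation in $W_k(B)$ permutes and conjugates coordinates. So both coordinates of every term are conjugate to $x$ in $B$.
\smallskip

\noindent
(iv): Let $B_0\lhd B$ and $D_0\lhd D$ have finite index, with $D_0$ acting trivially on both sets. Then $J(B)$ maps onto the amalgam of finite groups
\[\ol J=\bigl((B/B_0)^5\rtimes D/D_0\bigr)*_{(B/B_0)^2}\bigl((B/B_0)^6\rtimes D/D_0\bigr),\]
which is virtually free and so residually finite. In particular, its finite subgroups are closed and embed in finite quotients. The subgroups $B_0^k\rtimes D_0$, $B_0^2$ and $B_0$ are cofinal among the finite index subgroups of $W_k(B)$, $B^2$ and $B$, respectively. Hence $J(B)$ induces the full profinite topology on these groups.

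For $B_0$ and $D_0$ small enough, a given nontrivial element of $B^2$ stays nontrivial, and a given element of $W_k(B)\smallsetminus B^2$ stays outside the edge group. So a given reduced word stays reduced in some $\ol J$. It follows that $J(B)$ is residually finite and that its vertex and edge groups are closed. Thus the amalgam is efficient. If $B$ is good and of type $FP_\infty$, then so are the vertex and edge groups, by (G1), and so is $J(B)$, by (G2).
\smallskip

\noindent
(v): The group $B$ centralizes both copies of $D$ and normalizes $N^5$ and $N^6$. So it normalizes $J(N)$, and it remains to see that $J(N)\cap B=N$. In $J(B/N)$, the image of $J(N)$ is the retract $J(1)=D*D$, while the image $B/N$ of $B$ lies in the kernel of the retraction. The claim follows.
\end{proof}

\section{The case of infinite cohomological dimension}
\subsection{A countable overgroup}
We first embed $A$ in a product of good groups, in such a way that the kernels of the projections to finite subproducts are highly acyclic.

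\begin{proposition}\label{countable}
Let $A$ be a countable residually finite group. There are a tame inclusion $A\leq U$, with $U$ countable, and homomorphisms $\psi_n\co U\to Q_n$, for $n\geq1$, with the following properties, where $K_n=\bigcap_{j<n}\ker\psi_j$ and $K_1=U$.
\begin{enumerate}
\item $Q_n$ is residually finite, good, of type $FP_\infty$, and contains $\Sym(n)$. The map $U\to\Gamma_n:=Q_1\times\dots\times Q_{n-1}$ is onto.
\item $K_n$ is $n$-acyclic and is generated by homomorphic images of $D$.
\item $\bigcap_nK_n=1$, and each $A\cap K_n$ has finite index in $A$. If $A$ is finitely generated, every finite index subgroup of $A$ contains some $A\cap K_n$.
\item There are homomorphisms $\sigma_n\co D\to K_n$ such that every nontrivial element of $U*D$ has nontrivial image under $(\id,\sigma_n)\co U*D\to U$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct tame inclusions $A=U_1\leq U_2\leq\cdots$ of countable residually finite groups, each inducing the full profinite topology on $A$. We fix an enumeration of each $U_n$ when it is constructed. At the start of step $n$, we have $U_n$ and a homomorphism $\phi_n=(\psi_1,\dots,\psi_{n-1})\co U_n\to\Gamma_n$, where each $Q_j$, for $j<n$, is generated by finitely many copies of $D$.

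Let $V_n=U_n*D*\dots*D$, with one free factor $D$ for each of these copies and one more, whose inclusion we call $\sigma_n$. Extend $\phi_n$ to $V_n$ by mapping the former factors onto the corresponding copies and $\sigma_n(D)$ to $1$. This extension is onto $\Gamma_n$. Applying Lemma~\ref{functor}(v) $n$ times, we obtain a group $U_{n+1}$ with
\[V_n\leq U_{n+1}\leq J^n(V_n)\]
and an extension $\phi_n\co U_{n+1}\to\Gamma_n$ with kernel $J^n(\ker\phi_n|_{V_n})$. By Lemma~\ref{functor}, this kernel is $n$-acyclic and generated by copies of $D$, and $U_{n+1}$ has the required properties.

Choose a homomorphism $\psi_n$ from $U_{n+1}$ to a finite group $E_n$ which kills none of the first $n$ nontrivial elements of any of $U_1,\dots,U_{n+1}$. If $A$ is finitely generated, we also require that $A\cap\ker\psi_n$ lie in all subgroups of index at most $n$ in $A$. Put $Q_n=J^n(E_n\times\Sym(n))$ and regard $\psi_n$ as a map to $Q_n$. By Lemma~\ref{functor}, $Q_n$ is residually finite, good, of type $FP_\infty$, $n$-acyclic, and generated by finitely many copies of $D$. This completes step $n$.

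Let $U=\bigcup_nU_n$. Each $\psi_j$ has been extended to $U$, and (i) and (iii) hold by construction. Item (iv) holds because $(\id,\sigma_n)$ is injective on $U_n*D$. For $m\geq n$, there is an exact sequence
\[1\to\ker(\phi_m|_{U_{m+1}})\to K_n\cap U_{m+1}\to Q_n\times\dots\times Q_{m-1}\to1.\]
The outer terms are $n$-acyclic, hence so is the middle one. It is generated by the left term and by the free factors $D$ of $V_m$ assigned to $Q_n,\dots,Q_{m-1}$. Taking the union over $m$ proves (ii).
\end{proof}

\subsection{A finitely generated overgroup}
We keep the notation of Proposition~\ref{countable}.

\begin{lemma}\label{families}
There are finite sets $\cF_n\subset\Hom(D,K_n)$, with $\sigma_n\in\cF_n$, such that each $K_n$ is generated by the images of the members of $\bigcup_{j\geq n}\cF_j$.
\end{lemma}

\begin{proof}
Since $K_n/K_{n+1}\cong Q_n$ is finitely generated, we can choose finite sets $\cF_n\ni\sigma_n$ whose images generate $K_n$ modulo $K_{n+1}$. To the countably many pairs $(n,x)$ with $x\in K_n$, assign distinct integers $j=j(n,x)\geq n$. Write $x=yz$, where $y$ lies in the subgroup generated by the images of $\cF_n,\dots,\cF_{j-1}$ and $z\in K_j$. Add to $\cF_j$ finitely many homomorphisms $D\to K_j$ whose images generate a subgroup containing $z$. Each $\cF_j$ is enlarged at most once.
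\end{proof}

We work in the unrestricted wreath product $U^\Z\rtimes\la t\ra$, where $t$ has infinite order and conjugation by $t$ translates functions by $1$. For $x\in U$ and $Y\subset\Z$, let $x_Y$ be the function equal to $x$ on $Y$ and to $1$ elsewhere. Put
\[k_n=|\cF_n|,\qquad m_0=1,\qquad m_n=2^{2k_n+1}m_{n-1},\qquad S_n=\{2^i-1:0\leq i\leq2k_n\}.\]
The differences $s-s'$, for $s\neq s'$ in $S_n$, are nonzero and pairwise distinct modulo $2^{2k_n+1}$.

An \emph{$n$-block} is a coset of $m_n\Z$. For $s\in S_n$, let $Y_{n,s}=sm_{n-1}+m_n\Z$. If $s\neq0$, this block lies in $m_{n-1}\Z\smallsetminus m_n\Z$. So the blocks $Y_{n,s}$, for $n\geq1$ and $s\neq0$, are pairwise disjoint. For each $n$, label these $2k_n$ blocks by the members of $\cF_n$, using each member twice.

Define a homomorphism $\delta_n\co D\to U^\Z$ as follows. The function $\delta_n(d)$ equals $\rho(d)$ on each block $Y_{j,s}$ with $j\geq n$ and label $\rho$, and equals $1$ elsewhere. It takes values in $K_n$ and is supported in $\bigcup_{s\in S_n}Y_{n,s}\subset m_{n-1}\Z$. We put
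\[G=\la\delta_1(D),t\ra,\qquad N_n=G\cap K_n^\Z.\]
Then $G$ has three generators, and the $N_n$ are normal subgroups with trivial intersection. Let $\Pi_n\cong K_n^{m_n}$ be the group of all $m_n$-periodic functions $\Z\to K_n$. Note that
\begin{equation}\label{tail}
\delta_n(d)\in\Pi_n\,\delta_{n+1}(d)\qquad\text{for all }d\in D.
\end{equation}

\begin{lemma}\label{contains}
$G$ contains $\delta_n(D)$ and $\Pi_n$ for all $n$. In particular, it contains $U$ as the group of constant functions.
\end{lemma}

\begin{proof}
Assume that $\delta_n(D)\leq G$, and let $\rho\in\cF_n$ label $Y_{n,s}$ and $Y_{n,s'}$. Put $i=(s-s')m_{n-1}$. By the choice of $S_n$, the set $\bigcup_{v\in S_n}Y_{n,v}$ meets its translate by $i$ exactly in $Y_{n,s}$. Therefore
\[[\delta_n(d),\,t^i\delta_n(d')t^{-i}]=\rho([d,d'])_{Y_{n,s}}\qquad\text{for all }d,d'\in D.\]
Since $D$ is perfect and $t\in G$, we get $\rho(d)_Y\in G$ for all $\rho\in\cF_n$, all $d\in D$ and all $n$-blocks $Y$. Hence $\delta_{n+1}(D)\leq G$, and by induction all this holds for every $n$. An $n$-block is a finite union of $j$-blocks for each $j\geq n$. So Lemma~\ref{families} gives $\Pi_n\leq G$.
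\end{proof}

\begin{lemma}\label{kernels}
$N_n$ is $n$-acyclic. It is generated by perfect subgroups, each of which is supported in a single $n$-block.
\end{lemma}

\begin{proof}
Let $\Lambda_k=\la\Pi_1,\dots,\Pi_k\ra$, a translation invariant group of $m_k$-periodic functions. For $k\geq2$, let $\Pi_k'\cong K_k^{m_k-m_{k-1}}$ consist of the elements of $\Pi_k$ which are trivial on $\{0,\dots,m_{k-1}-1\}$. It is normalized by $\Lambda_k$ and meets $\Lambda_{k-1}$ trivially. Moreover $\Pi_k\subset\Pi_k'\Pi_{k-1}$, so $\Lambda_k=\Pi_k'\rtimes\Lambda_{k-1}$. It follows that
\begin{equation}\label{periodic}
N_n\cap\Lambda_n=\Pi_n,\qquad N_n\cap\Lambda_k=\Pi_k'\rtimes(N_n\cap\Lambda_{k-1})\quad\text{for }k>n.
\end{equation}
By Proposition~\ref{countable}(ii), $N_n\cap\Lambda_k$ is $n$-acyclic for all $k\geq n$.

Let $I_k=\{i\in\Z:-m_k/2<i\leq m_k/2\}$. Let $L_k$ be the group generated by $\Lambda_k$ and the subgroups $t^i\delta_{k+1}(D)t^{-i}$, for $i\in I_k$. The group $N_1$ is generated by the translates of $\delta_1(D)$. So, by \eqref{tail} and Lemma~\ref{contains}, it is the increasing union of the $L_k$.

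For $i\in I_k$, define $\theta_i\co U*D\to U^\Z$ by
\[\theta_i(x)=x_{i+m_k\Z}\quad(x\in U),\qquad\theta_i(d)=t^i\delta_{k+1}(d)t^{-i}\quad(d\in D).\]
The values of the function $\theta_i(w)$ include $(\id,\sigma_j)(w)$ for all $j>k$. Hence $\theta_i$ is injective, by Proposition~\ref{countable}(iv). Its image is supported in $i+m_k\Z$, and these blocks are disjoint. So the $\theta_i$ together embed $(U*D)^{I_k}$ in $U^\Z$, and under this embedding $\Lambda_k\leq U^{I_k}$.

Let $F$ be the kernel of the retraction $U*D\to U$. It is the free product of the groups $xDx^{-1}$, for $x\in U$, and so it is acyclic. As $\Lambda_k$ contains the constant functions, $L_k$ contains every $\theta_i(F)$. Thus $L_k=F^{I_k}\rtimes\Lambda_k$. The elements of $\theta_i(F)$ take values in $K_{k+1}$, and therefore
\begin{equation}\label{germs}
N_n\cap L_k=F^{I_k}\rtimes(N_n\cap\Lambda_k)\qquad\text{for }k\geq n.
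\end{equation}
These groups are $n$-acyclic, and so is their union $N_n$.

By \eqref{periodic} and \eqref{germs}, $N_n$ is generated by copies of the perfect groups $F$ and $K_k$, each supported in a single $k$-block with $k\geq n$. This proves the second claim.
\end{proof}

\begin{lemma}\label{quotients}
Each $G/N_n$ is residually finite, good and of type $FP_\infty$. Every homomorphism from $G$ to a finite group factors through some $G/N_n$.
\end{lemma}

\begin{proof}
We have $G/N_1\cong\Z$. By \eqref{tail}, every element of $N_1$ is $m_n$-periodic modulo $K_{n+1}$. So $G/N_{n+1}$ embeds in $\Gamma_{n+1}^{m_n}\rtimes\Z$, where $\Z$ permutes the factors cyclically, and this group is residually finite. Since $\Pi_n\leq N_n$, we also get $N_n/N_{n+1}\cong Q_n^{m_n}$. The first claim now follows by induction from (G1).

Let $\pi$ be a homomorphism from $G$ to a group of finite order $e$, and choose $n$ with $m_n>e$. A subgroup $S\leq N_n$ supported in a single $n$-block commutes with $t^eSt^{-e}$. Since $\pi(t^e)=1$, the group $\pi(S)$ is abelian, and hence trivial if $S$ is perfect. By Lemma~\ref{kernels}, $\pi(N_n)=1$.
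\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Lemma~\ref{quotients}, $G$ is residually finite and $\hG=\varprojlim_n\wh{G/N_n}$. Let $M$ be a finite $G$-module and $i\geq0$. For large $n$, the group $N_n$ acts trivially on $M$, and then $H^j(N_n,M)=0$ for $1\leq j\leq n$ by Lemma~\ref{kernels}. So the inflation $H^i(G/N_n,M)\to H^i(G,M)$ is bijective for large $n$. The comparison map is therefore the composite of isomorphisms
\[H^i(\hG,M)\cong\varinjlim_nH^i(\wh{G/N_n},M)\cong\varinjlim_nH^i(G/N_n,M)\cong H^i(G,M),\]
and $G$ is good.
\smallskip

\noindent
(i): This follows from the inflation isomorphism, since $G/N_n$ is of type $FP_\infty$.
\smallskip

\noindent
(ii): A finite subgroup of $G$ lies in $U^\Z$, so it embeds in a finite power of $U$. If two constant functions are conjugate by $ut^i$, with $u\in U^\Z$, then their values are conjugate by $u(0)$. Thus $U\leq G$ is tame, and hence so is $A\leq G$.
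\smallskip

\noindent
(iii): Since $U\cap N_n=K_n$, we have embeddings
\[\prod_{j<n}\Sym(j)\leq\Gamma_n=U/K_n\leq G/N_n\leq\wh{G/N_n},\]
compatible with the projections. So $\prod_j\Sym(j)$ is a closed subgroup of $\hG$. Every countably based profinite group embeds in this product.
\smallskip

\noindent
(iv): The finite group $A/(A\cap K_n)$ embeds in the residually finite group $G/N_n$, hence in a finite quotient of $G$. We conclude by Proposition~\ref{countable}(iii).\qed

\section{Applications}
We now deduce Corollary~\ref{D}. For $G_1$, apply Theorem~\ref{C} to the trivial group. For $G_2$, we start from a fibre product of the kind used by Platonov and Tavgen \cite{PT}. We write $x^g=g^{-1}xg$.

\begin{lemma}\label{fibre}
There is a countable residually finite group $A$ which contains, for every prime $p$, elements $y_p$ and $z_p$ of order $p$ with the following property. They are conjugate in every finite quotient of $A$, but $\la y_p\ra$ and $\la z_p\ra$ are not conjugate in $A$.
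\end{lemma}

\begin{proof}
Let $B$ be the free product of a free group of countably infinite rank and of one group $\la x_p\ra$ of order $p$ for each prime $p$. It is residually finite. Choose an epimorphism $q\co B\to\Q$, with kernel $N$, and an element $g\notin N$. Note that $x_p\in N$. Put
\[A=\{(u,v)\in B\times B:q(u)=q(v)\},\qquad y_p=(x_p,x_p),\qquad z_p=(x_p,x_p^g).\]
The subgroup $\la x_p\ra$ is its own normalizer in $B$. So, if $(u,v)$ conjugates $\la y_p\ra$ to $\la z_p\ra$, then $u$ and $vg^{-1}$ lie in $\la x_p\ra$. Then $q(u)=0\neq q(v)$, and $(u,v)\notin A$.

Let $\pi$ be a homomorphism from $A$ to a finite group. Since $A/(N\times N)\cong\Q$ has no nontrivial finite quotient, $\pi(g,g)=\pi(u,v)$ for some $u,v\in N$. Conjugating $(1,x_p)$ by these two elements gives $\pi(1,x_p^g)=\pi(1,x_p^v)$. Hence $\pi(z_p)=\pi(y_p^{(1,v)})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}\textup{(ii)} and \textup{(iii)}]
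Let $G$ be given by Theorem~\ref{C} for the group $A$ of Lemma~\ref{fibre}. Then $\la y_p\ra$ and $\la z_p\ra$ are not conjugate in $G$. By compactness, there is $c\in\hG$ with $y_p^c=z_p$. Let $G_2=(G\times G)\rtimes\la\tau\ra$, where the involution $\tau$ exchanges the factors. This group is finitely generated and residually finite. It satisfies (F2) by the Lyndon--Hochschild--Serre spectral sequence, and it is good by (G1). Its completion is $(\hG\times\hG)\rtimes\la\tau\ra$.

The elements $(y_p,1)$ and $(z_p,1)$ prove (ii). For (iii), let $H=\la(y_p,z_p)\ra$. Since $\la y_p\ra$ and $\la z_p\ra$ are not conjugate in $G$, the normalizer $N_{G_2}(H)$ lies in $G\times G$, and its closure lies in $\hG\times\hG$. But $(c,c^{-1})\tau$ centralizes $H$ and does not lie in $\hG\times\hG$.
\end{proof}

\end{document}
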